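\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{^{\smallfrown}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\PI}{\mathbf{\Pi}^1_1}
\newcommand{\SI}{\mathbf{\Sigma}^1_1}
\newcommand{\GA}{\mathbf{\Gamma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\title[Coordinate systems and exact order complexity]{Coordinate systems and the exact complexity of order convergence in Banach lattices}
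\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that order bases and $\sigma$-order bases coincide and have continuous coordinate functionals in every Banach lattice, and that this continuity fails for bases with respect to unbounded order convergence.

We then determine how complicated order convergence can be in a separable Banach lattice, and in which lattices the worst case occurs. If the Lorentz seminorm is a norm, then the decreasing sequences with infimum zero form a $G_\delta$ set and order convergence is analytic. Otherwise, the former set is $\PI$-complete, and order convergence is complete among the complements of sets obtained from coanalytic sets by the Suslin operation. Under analytic determinacy, order convergence has exactly three possible types of complexity. A further type appears if $V=L$.
\end{abstract}

\maketitle

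\section{Introduction}

This paper sharpens the three main theorems of Avil\'es, Rosendal, Taylor and Tradacete in \cite{MOC}. The first of them is about coordinate systems. Given a notion of convergence $C$ on a Banach lattice $X$, one calls $(e_n)$ a $C$-basis if each $x\in X$ is the $C$-limit of the partial sums $P_mx=\sum_{n\le m}e_n^\sharp(x)e_n$ of exactly one series. It was shown in \cite{ARTT} under analytic determinacy, and in \cite[Theorem A]{MOC} in ZFC, that an order or $\sigma$-order basis with dense span, $X=[e_n]$, is a Schauder basis satisfying a maximal inequality. The density hypothesis excludes even the unit vectors of $\ell_\infty$. Our first result dispenses with it.

\begin{theorem}\label{A}
A sequence $(e_n)$ in an arbitrary Banach lattice $X$ is an order basis if and only if it is a $\sigma$-order basis. In that case, its coordinate functionals are continuous and there is a constant $C$ such that every $x\in X$ admits $u\in X_+$ with
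\[
|P_mx|\le u\quad(m\in\N),\qquad \norm u\le C\norm x.
\]
Moreover, $P_mx$ converges uniformly to $x$ exactly when $x\in[e_n]$.
\end{theorem}

The estimate comes from the renorming introduced in \cite{MOC}, whose completeness is proved there for $\sigma$-order bases by an argument that does not really need density. We add the case of nets, and the observation that continuity produces a strictly positive functional, which makes the two convergences equal. The renorming relies on the partial sums being order bounded. For unbounded order (uo) convergence, the lattice form of almost everywhere convergence, automatic continuity turns out to be false.

\begin{theorem}\label{B}
There is a compact Hausdorff space $K$ such that $C(K)$ has a uo-basis with a discontinuous coordinate functional.
\end{theorem}

Our other results concern descriptive complexity. For a separable Banach lattice $X$, let $X_{\sf o}$, $X_{\sf uo}$ and $X_{\sf b}$ be the sets of order null, uo-null and order bounded sequences in $X^\N$. As in \cite{HOF,MOC}, let $X_{\downarrow0}$ consist of the decreasing sequences with infimum $0$, and $X^{\uparrow\infty}$ of the increasing positive sequences that are not order bounded. The last two sets are coanalytic. By \cite{HOF}, $X_{\downarrow0}$ is Borel if and only if $X$ is $\alpha$-Fatou for some countable ordinal $\alpha$, and Theorems B and C of \cite{MOC} provide one lattice in which $X_{\downarrow0}$ is $\PI$-complete and another in which $X^{\uparrow\infty}$ is. We replace these examples by a dichotomy. It is governed by the classical \emph{Lorentz seminorm} (see \cite{Hol} and, for recent work, \cite{Bil}),
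\[
\norm x_L=\inf\Big\{\sup_m\norm{w_m}\;\Big|\;0\le w_m\uparrow|x|\Big\}.
\]

\begin{theorem}\label{C}
Let $X$ be a separable Banach lattice.
\begin{enumerate}
\item If $\norm\cdot_L$ is a norm, then $X_{\downarrow0}$ is $G_\delta$.
\item Otherwise, both $X_{\downarrow0}$ and $X^{\uparrow\infty}$ are $\PI$-complete.
\end{enumerate}
The second case occurs for the free Banach lattice $\mathrm{FBL}[L_1]$.
\end{theorem}

Thus, $X$ lies somewhere in the transfinite Fatou hierarchy precisely when $\norm\cdot_L$ is a norm, and $X_{\downarrow0}$ is then $G_\delta$ however high the rank may be. The statement parallels the dichotomy of Kechris, Louveau and Woodin for $\sigma$-ideals of compact sets \cite{KLW}. The proof uses the fattening of trees from \cite{MOC}, together with finite meets resembling the cylinder functions in \cite[Section 3]{ATT}, which build on ideas of Elliott. In the language of forcing, a non-zero vector with $\norm u_L=0$ supplies a name for a dominating real; the link between dominating reals and failures of definability is familiar from \cite[Section 3.8]{Zap}.

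The guiding question of \cite{HOF} is the complexity of order convergence itself. The known upper bound is $\mathbf\Delta^1_2$ \cite{ARTT}, and \cite{MOC} shows that $X_{\sf o}$ can be $\PI$-hard. Neither bound is sharp. Let $\mathcal A\PI$ be the class of sets of the form
\[
\bigcup_{b\in\N^\N}\bigcap_{k\ge1}Q_{b|k},\qquad Q_s\text{ coanalytic},
\]
and let $\GA$ be the class of their complements.

\begin{theorem}\label{D}
Let $X\ne\{0\}$ be a separable Banach lattice.
\begin{enumerate}
\item If $\norm\cdot_L$ is a norm, then $X_{\sf uo}$ is Borel, while $X_{\sf o}$ is analytic and Borel bireducible with $X_{\sf b}$.
\item Otherwise, $X_{\sf o}$ and $X_{\sf uo}$ are both $\GA$-complete.
\end{enumerate}
\end{theorem}

In particular, $X_{\sf o}$ always has the Baire property and is universally measurable, yet in the second case it lies outside the $\sigma$-algebra generated by the analytic sets. Under analytic determinacy, non-Borel analytic sets are complete \cite[Theorem 26.4]{Kec}, so Theorem~\ref{D} leaves a trichotomy: $X_{\sf o}$ is Borel, $\SI$-complete or $\GA$-complete. The first and last cases occur for $C[0,1]$ and $\mathrm{FBL}[L_1]$. Our final theorem shows that the middle case occurs too, and that the trichotomy cannot be proved in ZFC.

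\begin{theorem}\label{E}
\begin{enumerate}
\item There is a separable Banach lattice $Y$ such that $Y_{\downarrow0}$ is $G_\delta$, $Y^{\uparrow\infty}$ is $\PI$-complete and $Y_{\sf o}$ is $\SI$-complete.
\item If $V=L$, there is a separable Banach lattice $Y$ such that $Y_{\sf o}$ is analytic, but neither Borel nor $\SI$-complete.
\end{enumerate}
\end{theorem}

Both lattices come from a single construction over a compact family of trees. The idea of obtaining incomplete sets from ill-founded models of set theory is in the tradition of Harrington's theorem \cite{Har}.

After the preliminaries in Section~\ref{s:pre}, Theorems \ref{A}--\ref{D} are proved in Sections \ref{s:A}--\ref{s:D}, one in each. Sections \ref{s:E1} and \ref{s:E2} contain the two parts of Theorem~\ref{E}.

\section{LLM usage}

The proofs and the text of this paper were produced by a large language model. Unlike the results of \cite{MOC}, they have not been formally verified.

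\section{Preliminaries}\label{s:pre}

Scalars are real and $\N=\{1,2,\ldots\}$. An \emph{eventual bound} of a sequence $(x_n)$ is a vector $z\ge0$ with $|x_n|\le z$ for all but finitely many $n$. The sequence is \emph{order null} if some set of eventual bounds has infimum $0$, and \emph{$\sigma$-order null} if this set can be taken countable. Passing to finite meets, one recovers the definitions in \cite{MOC}; the two notions agree in separable lattices \cite[Proposition 2.4]{ARTT}. The sequence is \emph{uniformly null} if there is $z$ such that every $z/m$ is an eventual bound. It is \emph{uo-null} if $(|x_n|\wedge y)$ is order null for each $y\ge0$. If $e$ is a weak unit, it suffices to test $y=e$ \cite[Corollary 3.5]{GTX}. Note that separable Banach lattices have weak units, and that $X_{\sf o}=X_{\sf uo}\cap X_{\sf b}$.

By Kakutani's theorem, the ideal generated by a vector $u>0$ may be identified with a space $C(K)$ so that $u=1$. The next lemma is a form of a known result; see \cite{BT}.

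\begin{lemma}\label{l:CK}
Under this identification, a sequence with $|x_n|\le u$ is order null in $X$ if and only if it tends to $0$ pointwise on a comeagre subset of $K$.
\end{lemma}

\begin{proof}
Let $A$ be the set of eventual bounds in $[0,u]$. The sequence is order null exactly when no $y$ with $0<y\le u$ is a lower bound of $A$. If this holds and $0<\delta<1$, then the open set $\bigcup_{z\in A}\{z<\delta\}$ is dense, since otherwise a small bump function vanishing on it would be a lower bound. On this set, $\limsup|x_n|<\delta$.

Conversely, assume convergence on a comeagre set and let $0<y\le u$. Choose $\delta>0$ with $\{y>\delta\}\neq\emptyset$. By Baire's theorem, there are $N$ and a non-empty open $V\subseteq\{y>\delta\}$ on which $|x_n|\le\delta$ for all $n\ge N$. Take $z\in C(K)$ with $\delta\le z\le1$ that equals $1$ off $V$ and attains the value $\delta$ in $V$. Then $z\in A$ and $y\not\le z$.
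\end{proof}

We write $\Tr$ for the compact space of trees on $\N$ and $\WF$ for the $\PI$-complete set of well-founded trees. The \emph{fattening} $\widehat T$ of $T\in\Tr$ consists of the strings that dominate, coordinatewise, a string of the same length in $T$. The map $T\mapsto\widehat T$ is continuous and, by K\"onig's lemma, $T\in\WF$ if and only if $\widehat T\in\WF$ \cite{MOC}. Two further properties are immediate.
\begin{enumerate}
\item[(F1)] If $b$ is an infinite branch of $T$ and $r\notin\widehat T$, then $r_j<b_j$ for some $j\le|r|$.
\item[(F2)] If $s$ lies on an infinite branch of $\widehat T$, then so does $s\cc n$ for all large $n$.
\end{enumerate}
For $s\in\N^{<\N}$, let $\Sigma s$ be the sum of its entries and put $\eps_s=4^{-\Sigma s}$. Then $\sum_n\eps_{s\cc n}=\eps_s/3$ and $\sum_{s\ne\emptyset}\eps_s=1/2$.

A set is \emph{complete} for a class if it belongs to the class and every subset of $\N^\N$ in the class reduces to it continuously. The Suslin operation is idempotent and preserves the Baire property and measurability \cite[Sections 25 and 29]{Kec}. Hence, $\mathcal A\PI$ contains the $\sigma$-algebra generated by the analytic sets, and its members have these regularity properties. Since $\mathcal A\PI$ inherits universal sets from $\PI$, no $\GA$-complete set belongs to $\mathcal A\PI$.

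\section{Order bases have continuous coordinate functionals}\label{s:A}

In this section, ``convergent'' refers to order convergence throughout, or to $\sigma$-order convergence throughout.

\begin{lemma}\label{l:sum}
Suppose $|x_n^k|\le u_k$ for all $n,k$, where $\sum_k\norm{u_k}<\infty$. If $(x^k_n)_n$ converges to $x^k$ for each $k$, then $(\sum_kx_n^k)_n$ converges to $\sum_kx^k$.
\end{lemma}

\begin{proof}
We have $|x^k|\le u_k$. Let $A_k$ be a set of eventual bounds of $(x^k_n-x^k)_n$ with infimum $0$, countable in the $\sigma$-order case, and put $U_j=2\sum_{k>j}u_k$. The set $\bigcup_j(A_1+\dots+A_j+U_j)$ consists of eventual bounds of $(\sum_k(x_n^k-x^k))_n$, and is countable if the $A_k$ are. Any lower bound of it lies below every $U_j$, and $\norm{U_j}\to0$. So its infimum is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(e_n)$ be a basis of either kind. Let $S$ be the space of scalar sequences $a$ for which $\sum a_ne_n$ is convergent, normed by
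\[
\rho(a)=\inf\Big\{\norm u\;\Big|\;\Big|\sum_{n\le m}a_ne_n\Big|\le u\text{ for all }m\Big\}.
\]
By uniqueness of expansions $e_n\ne0$, and $|a_n|\norm{e_n}\le2\rho(a)$. Suppose $\sum_k\rho(a^k)<\infty$, and choose corresponding bounds $u_k$ with summable norms. By Lemma~\ref{l:sum}, the coordinatewise sum $a=\sum_ka^k$ belongs to $S$, and $\rho(a-\sum_{k\le j}a^k)\le\sum_{k>j}\norm{u_k}$. Thus, $S$ is complete. Summation is a contractive linear bijection $S\to X$, so the open mapping theorem gives the stated estimate and the continuity of the $e_n^\sharp$.

The functional $\phi=\sum_n2^{-n}|e_n^\sharp|/\norm{e_n^\sharp}$ is now strictly positive. Let $A$ be the set of all eventual bounds of an order null sequence, and choose a decreasing sequence $z_m\in A$ with $\phi(z_m)\to\inf\phi(A)$. If $h\le z_m$ for all $m$ and $z\in A$, then
\[
\phi\big((h-z)^+\big)\le\phi(z_m)-\phi(z_m\wedge z)\le\phi(z_m)-\inf\phi(A)\longrightarrow0.
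\]
Hence, $h\le z$ for all $z\in A$, and so $h\le0$. It follows that order and $\sigma$-order convergence agree in $X$, and therefore so do the two kinds of bases.

Finally, write $x\in[e_n]$ as $\sum_ky_k$, where the $y_k$ are finite combinations of the $e_n$ and $\sum2^k\norm{y_k}<\infty$. Choose $u_k$ for $y_k$ as in the estimate, and put $z=\sum2^ku_k$. For each $j$ and all large $m$, we have $|P_mx-x|\le2\sum_{k>j}u_k\le2^{-j}z$. Conversely, uniform convergence implies norm convergence.
\end{proof}

\section{A uo-basis with a discontinuous coordinate functional}\label{s:B}

Let $D$ be the set of finite binary strings, listed by increasing length, and consider the compact space
\[
P=\prod_{s\in D}[-2^{|s|},2^{|s|}]\;\times\;\{0,1\}^{2^\N\times\N\times\N}.
\]
Its coordinate functions are denoted by $q_s$ and $\xi_{\beta,j,l}$. We call the latter \emph{switches}, and say that a switch is \emph{on} where it equals $1$. Let $E\subseteq C(P)$ be the space of functions $\sum_s\mu_sq_s$ with $\sum_s2^{|s|}|\mu_s|<\infty$.

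Suppose we are given $B\subseteq2^\N$ and functions $x_\beta\in C(P)$, $\beta\in B$, with $\norm{x_\beta}_\infty\le1/2$. Call $p\in P$ \emph{good} if only finitely many switches are on at $p$ and
\[
\xi_{\beta,j,l}(p)=1\quad\Longrightarrow\quad\beta\in B\;\text{ and }\;\sup_{k\ge j}|q_{\beta|k}(p)-x_\beta(p)|<1/l.
\]
Let $K$ be the closure of the set of good points. Every point with all switches off is good, so an element of $E$ vanishes on $K$ only if all its coefficients are zero.

\begin{lemma}\label{l:hamel}
The family $(x_\beta)_{\beta\in B}$ can be chosen so that $\inf_\beta\norm{x_\beta}_\infty=0$ and its restriction to $K$ is a Hamel basis of $C(K)$ modulo $E$.
\end{lemma}

\begin{proof}
Fix $\ell\colon2^\N\to\omega_1$ with all fibres of size $\mathfrak c$, and call $\ell(\beta)$ the level of $\xi_{\beta,j,l}$. Let $C_\alpha$ consist of the functions in $C(P)$ that do not depend on switches of level $\ge\alpha$. Then $C(P)=\bigcup_{\alpha<\omega_1}C_\alpha$ and $|C(P)|=\mathfrak c$. We choose $x_\beta\in C_{\ell(\beta)}$ by recursion on $\ell(\beta)$.

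At stage $\alpha$, the set $H_\alpha$ of good points at which all switches of level $\ge\alpha$ are off is already determined. Let $N_\alpha$ consist of the functions in $C_\alpha$ vanishing on $H_\alpha$. As $N_\alpha\cap C_{\alpha'}\subseteq N_{\alpha'}$ for $\alpha'<\alpha$, the functions chosen so far are linearly independent modulo $E+N_\alpha$. Extend them to a Hamel basis of $C_\alpha$ modulo $E+N_\alpha$, using indices $\beta$ with $\ell(\beta)=\alpha$. Infinitely many functions are chosen at stage $0$, and we may scale them at will.

The resulting family is independent modulo $E$ on $K$. Turning off the switches of level $\ge\alpha$ maps good points into $H_\alpha$ and preserves the functions in $C_\alpha$. Hence, every member of $N_\alpha$ vanishes on $K$, and Tietze's theorem shows that the family spans $C(K)$ modulo $E$.
\end{proof}

Fix such a family. For a finite $F\subseteq B$, let $[F]$ be the set of finite initial segments of its members.

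\begin{lemma}\label{l:switch}
\begin{enumerate}
\item For each $\beta\in B$, we have $q_{\beta|k}\to x_\beta$ on a comeagre subset of $K$.
\item Let $U$ be a neighbourhood of a good point $p$, and let $F$ be the set of $\beta$ for which some $\xi_{\beta,j,l}$ is on at $p$. There are $N$ and $\delta>0$ such that $p$ remains good and in $U$ when its coordinates $q_s$, $|s|\ge N$, are changed by at most $\delta$ for $s\in[F]$, and arbitrarily within their ranges for $s\notin[F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be good and fix $l$. Define $p^j$ from $p$ by turning on $\xi_{\beta,j,l}$ and setting $q_{\beta|k}=x_\beta(p)$ for $k\ge j$. Then $p^j\to p$. For large $j$, this does not alter the coordinates on the other branches having a switch on, and it does not increase any of the quantities $|q_{\beta|k}-x_\beta(p)|$. Since the finitely many inequalities defining goodness are strict and the $x_{\beta'}$ are continuous, $p^j$ is good for large $j$. So the open set $\bigcup_j\{\xi_{\beta,j,l}=1\}$ is dense in $K$. On it, $\limsup_k|q_{\beta|k}-x_\beta|\le1/l$.

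(2) Choose $\delta\le1/2$ so that the inequalities at $p$ hold with a margin greater than $2\delta$. Far out on $[F]$ we have $|q_s(p)|<3/2$, so changes of size $\delta$ stay within range. For large $N$, changing coordinates with $|s|\ge N$ keeps $p$ in $U$ and moves each $x_\beta$, $\beta\in F$, by less than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In $C(K)$, put $e_\emptyset=q_\emptyset$ and $e_{s\cc i}=q_{s\cc i}-q_s$. By Lemma~\ref{l:CK}, uo-convergence in $C(K)$ is pointwise convergence on a comeagre set.

Suppose $F\subseteq B$ is finite, $c_\beta\in\R$ for $\beta\in F$, and
\begin{equation}\label{e:coef}
a_s=\sum_{t\supseteq s}\mu_t+\sum_{s\subset\beta\in F}c_\beta,\qquad\sum_{t\in[F]}|\mu_t|+\sum_{t\notin[F]}2^{|t|}|\mu_t|<\infty.
\end{equation}
The $m$th partial sum of $\sum a_se_s$ is $\sum_t\mu_tq_{\pi_mt}+\sum_\beta c_\beta q_{\pi_m\beta}$, where $\pi_m$ selects the longest initial segment among the first $m$ strings of $D$. By Lemma~\ref{l:switch}(1) and dominated convergence,
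\begin{equation}\label{e:lim}
\sum_sa_se_s=\sum_t\mu_tq_t+\sum_{\beta\in F}c_\beta x_\beta\quad\text{on a comeagre set.}
\end{equation}
By Lemma~\ref{l:hamel}, every element of $C(K)$ therefore has a uo-expansion.

For uniqueness, suppose that $\sum a_se_s=0$ on a comeagre set. By Baire's theorem, the partial sums are uniformly bounded on a non-empty open subset of $K$. Take a good point in it, and let $F$, $N$, $\delta$ be given by Lemma~\ref{l:switch}(2). With $\mu_s=a_s-a_{s\cc0}-a_{s\cc1}$, we have
\[
\sum_{|s|\le k}a_se_s=\sum_{|s|<k}\mu_sq_s+\sum_{|s|=k}a_sq_s.
\]
Varying the $q_s$ with suitable signs shows that $\mu$ satisfies the summability condition in \eqref{e:coef} and that $\sum_{|s|=k,\,s\notin[F]}|a_s|=O(2^{-k})$. The numbers $b_s=a_s-\sum_{t\supseteq s}\mu_t$ thus satisfy $b_s=b_{s\cc0}+b_{s\cc1}$ and $\sum_{|s|=k,\,s\notin[F]}|b_s|\to0$. It follows that $b_s=0$ off $[F]$, and hence that $b_{\beta|k}$ is eventually equal to a constant $c_\beta$ for each $\beta\in F$. So \eqref{e:coef} holds, and by \eqref{e:lim},
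\begin{equation}\label{e:zero}
\sum_t\mu_tq_t+\sum_{\beta\in F}c_\beta x_\beta=0
\end{equation}
on a comeagre set.

Fix $n$. On the clopen set $W\subseteq K$ where all $\xi_{\beta,n,1}$, $\beta\in F$, are on, we have $|q_t|\le3/2$ for $t\in[F]$, $|t|\ge n$. The series in \eqref{e:zero} converges uniformly there, so \eqref{e:zero} holds throughout $W$. Evaluate it at the good point with just these switches on, $q_t=2^{|t|}\operatorname{sgn}\mu_t$ for $|t|<n$, and $q_t=0$ otherwise. This gives $\sum_{|t|<n}2^{|t|}|\mu_t|\le\sum|c_\beta|$. As $n$ is arbitrary, $\sum\mu_tq_t\in E$ and \eqref{e:zero} holds on all of $K$. Lemma~\ref{l:hamel} now yields $c_\beta=0$ and $\mu=0$, so $a=0$.

Thus, $(e_s)$ is a uo-basis. By \eqref{e:coef}, $e_\emptyset^\sharp(x_\beta)=1$ for all $\beta\in B$, although $\inf_\beta\norm{x_\beta}=0$.
\end{proof}

\section{The set $X_{\downarrow0}$ is $G_\delta$ or complete coanalytic}\label{s:C}

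It is routine that $\norm\cdot_L$ is a lattice seminorm dominated by $\norm\cdot$. In particular, it is norm continuous.

\begin{proof}[Proof of Theorem \ref{C}]
(1) We claim that a decreasing positive sequence $(z_n)$ has infimum $0$ if and only if
\begin{equation}\label{e:gdelta}
\sup_n\norm{(y-z_n)^+}\ge\norm y_L\qquad(y\in X_+).
\end{equation}
Indeed, if $z_n\downarrow0$, then $(y-z_n)^+\uparrow y$. If instead $0<y\le z_n$ for all $n$, then the left side vanishes and the right side does not. Both sides are continuous in $y$, so it suffices to test countably many $y$, and each test is a $G_\delta$ condition on $(z_n)$.

(2) Take $u\ge0$ with $\norm u=1$ and $\norm u_L=0$. For each $i$, choose $0\le w_{i,m}\uparrow_mu$ with $\norm{w_{i,m}}\le4^{-i}$ for all $m$. Fix finite sets $F_m$ increasing to $\N^{<\N}$, and define
\[
c^k_r=u\wedge\bigwedge_{j\le|r|}w_{k+j,r_j},\qquad v^k_m(T)=\bigvee\big\{c^k_r\;\big|\;r\in F_m\setminus\widehat T\big\},
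\]
where the empty supremum is $0$. The vector $v^k_m(T)\in[0,u]$ increases with $m$ and is a locally constant function of $T\in\Tr$.

If $T\in\WF$, then $v_m^k(T)\uparrow_mu$. To see this, let $z$ be an upper bound. If $c^k_r\not\le z$, then $r\in\widehat T$ and, since $c^k_{r\cc n}\uparrow_nc^k_r$, there is $n$ with $c^k_{r\cc n}\not\le z$. So $u=c^k_\emptyset\not\le z$ would produce an infinite branch of $\widehat T$.

If $T$ has an infinite branch $b$, then (F1) gives
\[
v^k_m(T)\le h_k:=\sum_jw_{k+j,b_j},\qquad\norm{h_k}\le4^{-k}.
\]

Consequently, $(u-v^1_m(T))_m$ decreases to $0$ when $T\in\WF$, and has the lower bound $(u-h_1)^+>0$ otherwise. Likewise, an upper bound of $(\sum_{k\le m}v^k_m(T))_m$ would dominate every multiple of $u$ when $T\in\WF$, whereas $\sum_kh_k$ is an upper bound otherwise. So $\WF$ reduces continuously to both sets, which are coanalytic \cite{HOF}. The last assertion is the next proposition.
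\end{proof}

Recall from \cite{ART} that $\mathrm{FBL}[L_1]$, where $L_1=L_1[0,1]$, is a separable Banach lattice of functions on $L_\infty$, ordered pointwise and generated by the evaluations $\delta_f$, $f\in L_1$. One has $\norm{\delta_f}=\norm f_1$, and every element is weak$^*$ continuous on bounded sets. The following argument adapts the failure of the Fatou property established in \cite[Section 4]{ART}.

\begin{prop}
In $\mathrm{FBL}[L_1]$, the vector $u=|\delta_{\mathbf 1}|$ satisfies $\norm u_L=0$.
\end{prop}

\begin{proof}
Let $N_m=\sum_I|\delta_{\mathbf1_I}|$, the sum being over the dyadic intervals of length $2^{-m}$. Then $\norm{N_m}\le1$ and $N_m(\phi)\uparrow\norm\phi_1$ for $\phi\in L_\infty$. Given $\eps>0$, the vectors $w_m=u\wedge m(\eps N_m-u)^+$ increase and satisfy $w_m\le\eps N_m$. An upper bound $z$ of $(w_m)$ satisfies $z(\phi)\ge u(\phi)$ whenever $\eps\norm\phi_1>|\int\phi|$. For arbitrary $\phi$ and large $R$, this applies to all the functions $\phi+Rr_n$, where $(r_n)$ is the Rademacher sequence. These converge weak$^*$ to $\phi$, so $z\ge u$. Hence, $w_m\uparrow u$ and $\norm u_L\le\eps$.
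\end{proof}

\section{The exact complexity of order convergence}\label{s:D}

Throughout this section, $X\ne\{0\}$ is separable and $e$ is a weak unit. We begin with the upper bound.

\begin{prop}\label{p:upper}
The sets $X_{\sf o}$ and $X_{\sf uo}$ belong to $\GA$.
\end{prop}

\begin{proof}
A sequence fails to be order null if and only if some $y>0$ lies below all of its eventual bounds. Fix a continuous surjection $\pi\colon\N^\N\to X_+\setminus\{0\}$, and let $Q_s$ be the coanalytic set of sequences all of whose eventual bounds $z$ satisfy
\[
\inf_{b\supset s}\norm{(\pi(b)-z)^+}=0.
\]
By continuity of $\pi$, a sequence belongs to $\bigcap_kQ_{b|k}$ exactly when $\pi(b)$ lies below all of its eventual bounds. So $X_{\sf o}\in\GA$, and $X_{\sf uo}$ is the preimage of $X_{\sf o}$ under $(x_n)\mapsto(|x_n|\wedge e)$.
\end{proof}

Our reductions use the lattice expressions
\[
\theta_n(f,v)=(2^{n+1}f-v)^+\wedge(2v-2^{n-1}f)^+\wedge v\qquad(n\in\N).
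\]
For real numbers $0\le f\le v$, they all vanish if $f=0$. If $f>0$, only finitely many are non-zero and at least one equals $v$.

\begin{prop}\label{p:bo}
The set $X_{\sf b}$ reduces continuously to $X_{\sf o}$.
\end{prop}

\begin{proof}
Given $(x_i)$, put $f_k=\sum_i2^{-i}\big((|x_i|-ke)^+\wedge e\big)$ and $y_{k,n}=k\,\theta_n(f_k,e)$. Listed in a fixed order, the $y_{k,n}$ form a sequence depending continuously on $(x_i)$. We compute pointwise in a principal ideal $C(K)$ containing all the vectors involved. Note that $f_k(p)>0$ if and only if $e(p)>0$ and $|x_i|(p)>ke(p)$ for some $i$.

If $|x_i|\le z$ for all $i$, it follows that $y_{k,n}\le z$ and that only finitely many $y_{k,n}$ are non-zero at each point. By Lemma~\ref{l:CK}, the new sequence is order null. Conversely, if it is order null, it has an upper bound $z$, and $z(p)\ge ke(p)$ whenever $f_k(p)>0$. Hence, $|x_i|\le z+e$ on $\{e>0\}$. This set is dense because $e$ is a weak unit, so $(x_i)$ is order bounded.
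\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
The set $X_{\downarrow0}$ is Borel by Theorem~\ref{C}. A sequence is order null when some member of $X_{\downarrow0}$ consists of eventual bounds for it, so $X_{\sf o}$ and $X_{\sf uo}$ are analytic.

Put $V_{N,m}=\bigvee_{n=N}^{N+m}(|x_n|\wedge e)$. For $y\ge0$ and fixed $N$, we claim that $y$ lies below every upper bound of $(V_{N,m})_m$ if and only if $(y-V_{N,m})^+\downarrow_m0$. The latter condition says that $y\wedge V_{N,m}\uparrow y$, so it implies the former. Conversely, assume the former and let $0\le h\le(y-V_{N,m})^+$ for all $m$. If $z$ is an upper bound, then $z\ge y$ and
\[
V_{N,m}=V_{N,m}\wedge y+V_{N,m}\vee y-y\le(y-h)+z-y=z-h.
\]
Starting from $z=e$ and iterating, we get $kh\le e$ for all $k$, so $h=0$.

By the claim, $(x_n)\notin X_{\sf uo}$ if and only if there is $y>0$ with $(y-V_{N,m})^+\downarrow_m0$ for every $N$. This condition is analytic too, so $X_{\sf uo}$ is Borel by Suslin's theorem. Now $X_{\sf o}=X_{\sf uo}\cap X_{\sf b}$ is Borel reducible to $X_{\sf b}$, and Proposition~\ref{p:bo} gives the reverse reduction.
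\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Take $u\ge0$ with $\norm u=1$ and $\norm u_L=0$, and identify its ideal with $C(K)$. For each $i$ in the countable set $I=\N\sqcup(\N^{<\N}\times\N)$, choose $0\le w_{i,m}\uparrow_mu$ in such a way that $\sum_i\sup_m\norm{w_{i,m}}<1/2$. By Lemma~\ref{l:CK}, there is a comeagre set $K_0$ on which $w_{i,m}\to_m1$ for all $i$. Moreover, every function $b$ from a subset of $I$ to $\N$ has the following properties.
\begin{enumerate}
\item[(a)] On some non-empty open set, $w_{i,b(i)}<1/2$ for all $i$.
\item[(b)] At comeagrely many points, $w_{i,b(i)}<1/2$ for all but finitely many $i$.
\end{enumerate}
For (a), the vector $u\wedge2\sum_iw_{i,b(i)}$ has norm less than $1$, and so is less than $1$ on a non-empty open set. For (b), a sequence with summable norms is order null, so Lemma~\ref{l:CK} applies.

Let $A\subseteq\N^\N$ be the complement of $\bigcup_b\bigcap_kQ_{b|k}$, with $Q_s$ coanalytic. We may assume that $Q_\emptyset=\N^\N$ and that $Q_t\subseteq Q_s$ for $s\subseteq t$. Then $\xi\in A$ if and only if the tree $S=\{s\mid\xi\in Q_s\}$ is well-founded. Choose trees $T_s$, depending continuously on $\xi$, with $s\in S$ if and only if $T_s\in\WF$. Define
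\[
f_s=\Big(u\wedge\bigwedge_{j\le|s|}(u-2w_{j,s_j})^+\Big)\wedge\sum_{r\notin\widehat{T_s}}\eps_r\bigwedge_{j\le|r|}(2w_{(s,j),r_j}-u)^+.
\]
This vector depends continuously on $\xi$, and $f_s(p)>0$ exactly when both of the following hold:
\begin{enumerate}
\item[(i)] $w_{j,s_j}(p)<1/2$ for all $j\le|s|$;
\item[(ii)] there is $r\notin\widehat{T_s}$ with $w_{(s,j),r_j}(p)>1/2$ for all $j\le|r|$.
\end{enumerate}
Let $\Phi(\xi)$ list the vectors $\theta_n(f_s,u)\in[0,u]$ in a fixed order. By Lemma~\ref{l:CK}, $\Phi(\xi)$ is order null, or equivalently uo-null, if and only if comeagrely many $p$ satisfy $f_s(p)>0$ for only finitely many $s$.

Suppose $S$ has an infinite branch $b$. By (a), there is a non-empty open set $O$ on which (i) holds for every $s=b|k$. Given $p\in O\cap K_0$ and $s=b|k$, choose $m_j$ with $w_{(s,j),m_j}(p)>1/2$ for all $j$. As $\widehat{T_s}$ is well-founded, an initial segment of $(m_j)$ witnesses (ii). So $f_{b|k}(p)>0$ for all $k$ on a non-meagre set, and $\Phi(\xi)$ is not order null.

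Suppose now that $S$ is well-founded. For $p\in K_0$, the strings $s\in S$ satisfying (i) form a finitely branching well-founded tree, which is finite. For each $s\notin S$, choose an infinite branch $b^s$ of $T_s$, and apply (b) to $(s,j)\mapsto b^s_j$. At comeagrely many $p$, all but finitely many $s\notin S$ satisfy $w_{(s,j),b^s_j}(p)<1/2$ for every $j$. For these $s$, condition (ii) fails by (F1). Hence, $\Phi(\xi)$ is order null.

Thus, $\Phi$ reduces $A$ to both $X_{\sf o}$ and $X_{\sf uo}$, and Proposition~\ref{p:upper} completes the proof.
\end{proof}

\begin{rem}
If $X$ is separable and $\norm\cdot_L$ is a norm, then every uo-basis of $X$ has continuous coordinate functionals. Indeed, they have Borel graphs by Theorem~\ref{D}(1), and \cite[Theorems 14.12 and 9.10]{Kec} apply. We do not know whether the assumption on $\norm\cdot_L$ can be dropped in ZFC.
\end{rem}

\section{A Banach lattice in which order convergence is complete analytic}\label{s:E1}

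Fix a non-empty compact set $M\subseteq2^\N$ and a continuous map $a\mapsto R_a$ from $M$ to $\Tr$, and put $T_a=\widehat{R_a}$. An \emph{exit} of $T_a$ is a minimal string outside $T_a$. A string is \emph{$a$-founded} if it is an exit of $T_a$, or belongs to $T_a$ but lies on none of its infinite branches. Exits have rank $0$, and any other $a$-founded $t$ has rank $\sup_n(\operatorname{rank}(t\cc n)+1)$.

Let $\Omega$ be the set of pairs $(t,\sigma)$, where $\sigma$ is a finite initial segment of a member of $M$, $|\sigma|\ge\Sigma t$, and $t$ is an exit of $T_a$ for every $a\in M$ extending $\sigma$. If $t$ is an exit of $T_a$, then $(t,a|m)\in\Omega$ for all large $m$. The sets $\Omega_m=\{(t,\sigma)\in\Omega\mid|\sigma|\le m\}$ are finite.

Put $Z=\N^{<\N}\times(\N\cup\{\infty\})\times M$, where $\N\cup\{\infty\}$ is the one-point compactification, and let $Z_\infty$ be the part with middle coordinate $\infty$. For $z=(s,k,a)\in Z$, let $g_z$ be the indicator function of the set of $(t,\sigma)\in\Omega$ such that $\sigma$ is compatible with $a|k$ (where $a|\infty=a$) and
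\[
\text{either}\quad t=s\text{ and }|\sigma|\le k,\qquad\text{or}\quad t\supseteq s\cc n\text{ for some }n\le k.
\]
If $k\ge|\sigma|$, then $g_z(t,\sigma)=1$ just means that $s\subseteq t$ and $\sigma\subset a$. So $z\mapsto g_z(t,\sigma)$ is continuous and compactly supported.

Let $\Lambda$ be the cone of positive Borel measures on $Z$ with $\norm\lambda:=\int\eps_s\,d\lambda(s,k,a)<\infty$. Its balls are compact in the vague topology. For $\lambda\in\Lambda$, put $G\lambda=\int g_z\,d\lambda(z)\in\R^\Omega$, so that $G\lambda(t,\sigma)\le\norm\lambda/\eps_t$. Call $\lambda$ \emph{tame} if $\lambda(Z_\infty)=0$, and define
\[
J=\{h\in\R^\Omega\mid|h|\le G\lambda\text{ for some tame }\lambda\},
\]
with $\norm h$ the infimum of $\norm\lambda$ over all such $\lambda$. Absolutely convergent series converge in $J$, so it is a Banach lattice, and it contains the finitely supported functions.

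Let $Y$ be the closed sublattice of $J$ generated by the finitely supported functions and the $g_z$ with $z\notin Z_\infty$. There are only countably many such $g_z$, so $Y$ is separable and contains $G\lambda$ for every tame $\lambda$. Consequently,
\begin{equation}\label{e:bdd}
(y_n)\in Y_{\sf b}\iff\text{the pointwise supremum of $(|y_n|)$ belongs to }J.
\end{equation}
Suprema in $Y$ are pointwise, whence $\norm y_L\ge\eps_t|y(t,\sigma)|$. So $\norm\cdot_L$ is a norm on $Y$.

To describe $J$, we put
\[
V\lambda(t,a)=\lambda\big\{(s,k,b)\;\big|\;s\cc n\subseteq t\text{ for some }n\le k,\text{ and }b|k=a|k\big\}.
\]
This is the measure of a compact set, and hence is upper semicontinuous in $\lambda$. By continuity of measures from above,
\begin{equation}\label{e:V}
\begin{split}
V\lambda(t\cc n,a)&\downarrow_nV\lambda(t,a)+\lambda\{(t,\infty,a)\},\\
G\lambda(t,a|m)&\downarrow_mV\lambda(t,a)+\lambda\{(t,\infty,a)\}\quad\text{if $t$ is an exit of $T_a$}.
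\end{split}
\end{equation}
For $h\in\R_+^\Omega$ and $a$-founded $t$, define by recursion on the rank
\[
\bar h(t,a)=\begin{cases}\limsup_mh(t,a|m),&t\text{ an exit of }T_a,\\ \limsup_n\bar h(t\cc n,a),&\text{otherwise}.\end{cases}
\]
Say that $\lambda$ \emph{controls $h$ at $a$} if $\bar h(t,a)\le V\lambda(t,a)$ for every $a$-founded $t$. Induction on the rank, using \eqref{e:V}, gives the following.

\begin{lemma}\label{l:atom}
If $0\le h\le G\lambda$ and $\lambda$ has no atom of the form $(s,\infty,a)$, then $\lambda$ controls $h$ at $a$.
\end{lemma}

\begin{prop}\label{p:J}
A function $h\in\R_+^\Omega$ belongs to $J$ if and only if there is $\lambda\in\Lambda$ which satisfies $h\le G\lambda$ and controls $h$ at every $a\in M$.
\end{prop}

\begin{proof}
Call such a measure \emph{adequate}. A tame measure with $h\le G\lambda$ is adequate by Lemma~\ref{l:atom}. Conversely, we turn an adequate $\lambda$ into a tame one.

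We first remove the non-atomic part $\mu$ of $\lambda|_{Z_\infty}$. It contributes nothing to $V\lambda$, so it suffices to show that $G\mu\in J$. View $\mu$ as a family of non-atomic measures $\mu_s$ on $M$. Since $g_{(\emptyset,\infty,a)}=\sum_ng_{((n),\infty,a)}$, we may assume that $\mu_\emptyset=0$. Given $s=r\cc n$ and $\eta_s>0$, choose $k$ so that all cylinders of length greater than $k$ have $\mu_s$-measure at most $\eta_s$. Choose also a set $F\subseteq M$ of at most $2^n$ points representing all the strings $a|n$, $a\in M$. Then
\[
\int g_{(s,\infty,a)}\,d\mu_s(a)\le\int g_{(s,k,a)}\,d\mu_s(a)+\eta_s\sum_{a\in F}g_{(r,n,a)},
\]
the first term on the right serving on $\Omega_k$ and the second elsewhere. The right side has norm at most $\eps_s\mu_s(M)+2^n\eta_s$, which is summable over $s$ if the $\eta_s$ are small enough. So we may assume that $\lambda|_{Z_\infty}$ is purely atomic.

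Next, suppose $\lambda\ge c\,\delta_{(s,\infty,a)}$ with $c>0$. We claim that, for a suitable $k\in\N$ and a tame $\tau$ with $\norm\tau\le c\eps_s$, the measure
\[
\lambda'=\lambda-c\,\delta_{(s,\infty,a)}+c\,\delta_{(s,k,a)}+c\sum_{n>k}\delta_{(s\cc n,\infty,a)}+\tau
\]
is adequate. In passing from $\lambda$ to $\lambda'$, the function $V\lambda$ can decrease only at the points $(s\cc n,a)$, $n>k$. The function $G\lambda$ can decrease only at the points $(s,a|n)$, $n>k$, and only if $s$ is an exit of $T_a$.

If $s$ is not $a$-founded, then by (F2) neither is $s\cc n$ for large $n$, so a large $k$ and $\tau=0$ will do. If $s$ is $a$-founded, put, for large $n$,
\[
d_n=\begin{cases}\big(h(s,a|n)-V\lambda(s,a)\big)^+,&s\text{ an exit of }T_a,\\ \big(\bar h(s\cc n,a)-V\lambda(s,a)\big)^+,&\text{otherwise}.\end{cases}
\]
As $\bar h(s,a)\le V\lambda(s,a)$, we have $d_n\to0$. Choose $k$ with $\sup_{n>k}d_n\le c$, and a measure $\tau$ on $\{s\}\times\N\times\{a\}$, of mass at most $c$, which gives mass at least $d_n$ to $\{s\}\times[n,\infty)\times\{a\}$ for each $n>k$. At each point where a decrease matters, the new value is at least $V\lambda(s,a)+d_n$. This proves the claim.

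This operation lowers the norm of the part on $Z_\infty$ by at least $\frac23c\eps_s$, and adds a tame measure of norm at most $2c\eps_s$. If $\norm{\lambda|_{Z_\infty}}=N$, apply it in turn to finitely many atoms accounting for at least $N/2$. The norm on $Z_\infty$ drops to at most $\frac23N$, and the tame part grows by at most $2N$. On iterating, the tame parts increase to a tame $\lambda^*\in\Lambda$, while the contribution of the other parts to $G$ tends to $0$ pointwise. Hence, $h\le G\lambda^*$.
\end{proof}

\begin{lemma}\label{l:ha}
The function $h_a=g_{(\emptyset,\infty,a)}$ belongs to $J$ if and only if $R_a\notin\WF$. Consequently, $\{a\mid R_a\in\WF\}$ reduces continuously to $Y^{\uparrow\infty}$.
\end{lemma}

\begin{proof}
We have $\bar h_a(t,a)=1$ for every $a$-founded $t$. If $R_a\in\WF$, then $\emptyset$ is $a$-founded, and no measure is adequate because $V\lambda(\emptyset,a)=0$. Otherwise, $\lambda=\delta_{(\emptyset,\infty,a)}$ is adequate: it controls $h_a$ at $a$ since $V\lambda(t,a)=1$ for $t\ne\emptyset$, and at all other points by Lemma~\ref{l:atom}. By \eqref{e:bdd}, the map $a\mapsto(h_a\mathbf1_{\Omega_m})_m$ is the required reduction.
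\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(1)]
Regard $\Tr$ as a compact subset of $2^\N$, and take $M=\Tr$ and $R_a=a$. By Lemma~\ref{l:ha}, $Y^{\uparrow\infty}$ is $\PI$-complete and $Y_{\sf b}$ is $\SI$-complete. As $\norm\cdot_L$ is a norm, Theorems \ref{C}(1) and \ref{D}(1) and Proposition~\ref{p:bo} give the other assertions.
\end{proof}

\section{A Banach lattice of intermediate complexity}\label{s:E2}

We keep the notation of the preceding section. Our first lemma says that a function can only detect countably many of the trees $T_a$.

\begin{lemma}\label{l:rel}
There are a Borel set $J^*\subseteq\R_+^\Omega$ containing $J_+$ and Borel maps $a_i\colon J^*\to M$, $i\in\N$, with the following property. Suppose $A\subseteq J^*$ is Borel, $\gamma<\omega_1$, and every $a_i(h)$-founded string has rank at most $\gamma$, for all $h\in A$ and all $i$. Then $A\cap J$ is Borel.
\end{lemma}

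\begin{proof}
By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}, a Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformization. So the set $J^*$ of those $h\ge0$ with $h\le G\lambda$ for some $\lambda\in\Lambda$ is Borel, and we may select such a measure $\lambda_h$ in a Borel way. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, there are Borel maps $a_i$ such that the sequence $(a_i(h))$ includes every $a$ for which $\lambda_h$ has an atom $(s,\infty,a)$.

A function $h\in J^*$ belongs to $J$ if and only if some $\lambda\in\Lambda$ controls $h$ at every $a_i(h)$. Indeed, $\lambda+\lambda_h$ is then adequate by Lemma~\ref{l:atom}, and Proposition~\ref{p:J} gives both directions. By induction on $\gamma$, the relation ``$t$ is $a$-founded of rank at most $\gamma$'' is Borel, and $\bar h(t,a)$ is a Borel function of $(h,a)$ on it. So, for $h\in A$, the above condition is Borel in $(h,\lambda)$. It is also closed in $\lambda$, and another application of the Arsenin--Kunugui theorem finishes the proof.
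\end{proof}

Let $\LO$ be the space of linear orders on $\N$, and $\WO$ the $\PI$-complete set of well-orders. We use three classical facts.
\begin{itemize}
\item Analytic subsets of $\WO$ or $\WF$ have ranks bounded below $\omega_1$ \cite[Section 31.A]{Kec}.
\item If $B\subseteq\LO$ is $\mathbf\Sigma^0_\eta$, then its Vaught transform
\[
B^\triangle=\big\{x\;\big|\;\{g\in S_\infty\mid gx\in B\}\text{ is non-meagre}\big\}
\]
is defined by a sentence of $\mathcal L_{\omega_1\omega}$ whose quantifier rank is bounded by a countable ordinal depending only on $\eta$ \cite{Vau}.
\item For each $\zeta<\omega_1$ there is an infinite $\delta<\omega_1$ such that the ordinals $\delta\cdot\beta$, $1\le\beta<\omega_1$, satisfy the same sentences of $\mathcal L_{\omega_1\omega}$ of quantifier rank at most $\zeta$ \cite{Karp}; see also \cite[Chapter 15]{AK}.
\end{itemize}

\begin{lemma}\label{l:omit}
Let $f_n\colon\LO\to2^\N$, $n\in\N$, be Borel maps and let $\Theta\subseteq2^\N$ be uncountable. Then there is $r\in\Theta$ such that $\{x\mid f_n(x)\ne r\text{ for all }n\}$ contains well-orders of arbitrarily large countable type.
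\end{lemma}

\begin{proof}
The sets $B_r=\bigcup_nf_n^{-1}(r)$ are all $\mathbf\Sigma^0_\eta$ for a single $\eta<\omega_1$. So there is $\delta$ such that no $B_r^\triangle$ distinguishes between well-orders of types $\delta\cdot\beta$, $\beta\ge1$. Fix $x_0$ of type $\delta$. For each $n$, the Borel sets $\{g\mid f_n(gx_0)=r\}$ are pairwise disjoint, so only countably many are non-meagre. Hence, $x_0\notin B_r^\triangle$ for some $r\in\Theta$. No well-order of type $\delta\cdot\beta$ then lies in $B_r^\triangle$, so each has an isomorphic copy outside $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Assume $V=L$. Add constants $c_j$ to the language of set theory and fix Henkin axioms for them, leaving infinitely many constants unused as witnesses. Let $M\subseteq2^\N$ be the compact set of complete consistent theories containing these axioms and Kripke--Platek set theory with infinity. Each $a\in M$ has a term model $\mathcal N_a$, and every countable model of that set theory arises in this way. Let $R_a$ be the tree of strings $(j_1,\ldots,j_k)$ such that $c_{j_1}>\dots>c_{j_k}$ are ordinals in $\mathcal N_a$, and let $Y$ be the associated lattice.

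Countable well-founded models exist with arbitrarily large countable heights. By boundedness, $\{a\mid R_a\in\WF\}$ is therefore not Borel. By Lemma~\ref{l:ha} and Theorem~\ref{D}(1), $Y_{\sf o}$ is analytic and not Borel.

Before proving that it is not complete, we make two observations. First, let $\vartheta(a,j)$ be the set of sentences $\varphi$ of set theory such that, in $\mathcal N_a$, $c_j$ is an ordinal and $\varphi$ holds relativized to $L_{c_j}$. This is a continuous function of $a$. By absoluteness of the constructible hierarchy \cite[Chapter II]{Bar}, $\vartheta(a,j)=\operatorname{Th}(L_\gamma)$ whenever $c_j$ is a well-founded ordinal of infinite type $\gamma$. The set
\[
\Theta=\{\operatorname{Th}(L_\gamma)\mid\omega\le\gamma<\omega_1\}
\]
is uncountable. Otherwise, its $<_L$-least enumeration, and hence each of its members, would be definable without parameters in $L_{\omega_1}$. But $\operatorname{Th}(L_{\omega_1})\in\Theta$ by condensation, which would contradict Tarski's theorem on the undefinability of truth.

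Secondly, suppose that the well-founded part of the ordinals of $\mathcal N_a$ has type at most $\gamma$. If $t\in T_a$ is $a$-founded, then the finitely many strings of $R_a$ that have the same length as $t$ and are dominated by it lie on no infinite branch of $R_a$. The largest of their ranks in $R_a$ is at most $\gamma$, and it decreases strictly when $t$ is extended within $T_a$. So every $a$-founded string has rank at most $\gamma+1$.

Suppose now that $Y_{\sf o}$ is $\SI$-complete. By Theorem~\ref{D}(1) and \eqref{e:bdd}, there is a Borel map $x\mapsto h^x$ from $\LO$ to $\R_+^\Omega$ such that
\[
x\in\WO\iff h^x\notin J.
\]
The Borel set $\{x\mid h^x\notin J^*\}$ is contained in $\WO$, and so is bounded. Apply Lemma~\ref{l:omit} to the maps $x\mapsto\vartheta(a_i(h^x),j)$, extended by a constant on that set. We obtain an infinite $\gamma<\omega_1$ such that the Borel set
\[
A=\big\{h\in J^*\;\big|\;\vartheta(a_i(h),j)\ne\operatorname{Th}(L_\gamma)\text{ for all }i,j\big\}
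\]
contains $h^x$ for well-orders $x$ of arbitrarily large countable type. For $h\in A$, no model $\mathcal N_{a_i(h)}$ has an ordinal of type $\gamma$. By the second observation and Lemma~\ref{l:rel}, $A\cap J$ is Borel. Therefore, $\{x\mid h^x\in A\setminus J\}$ is an unbounded Borel subset of $\WO$, which is impossible.
\end{proof}

\end{document}
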